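\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=28mm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{ex}{Example}
\renewcommand{\labelenumi}{\rm(\roman{enumi})}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\St}{\mathbb{S}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Kbar}{\overline{\mathcal{K}}}
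\newcommand{\mm}{\mathfrak{m}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\bt}{\bm{\theta}}
\newcommand{\bg}{\bm{\gamma}}
\newcommand{\T}{\bm{T}}
\newcommand{\w}{\bm{w}}
\newcommand{\Y}{\bm{Y}}
\newcommand{\hh}{\mathrm{h}}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Algebraic independence of certain entire functions generated by sequences of subexponential growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ide proved the algebraic independence of the partial derivatives, at algebraic points, of an entire function of two variables generated by a linear recurrence $\{R_k\}$. We show that neither a recurrence nor exponential growth is needed. It suffices that $1+k^{-\delta}\leq R_{k+1}/R_k\leq k^A$ with $\delta<1/2$ and that a Diophantine condition holds. This covers all of Ide's sequences, and also $R_k=\lfloor\exp(k^\vartheta)\rfloor$ for every rational $\vartheta\in(1/2,1]$, for every algebraic base in both the complex and the $p$-adic case. When $R_{k+1}/R_k\to1$, we can also treat derivatives with respect to the base.
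\end{abstract}

\section{Introduction and the results}\label{sec:1}
A basic problem of transcendental number theory is to find the algebraic relations among the values of an analytic function at algebraic points. For some entire functions given by sparse series there are no such relations, even among the derivatives of all orders. The classical proofs rest either on very large gaps or on a functional equation. This paper treats series and products which need have neither.

Let $p$ be $\infty$ or a prime number. We write $\C_p$ for the completed algebraic closure of $\Q_p$, with $\C_\infty=\C$, and $|\cdot|_p$ for its absolute value. We embed the field $\Qbar\subset\C$ of algebraic numbers in $\C_p$ and fix $a\in\Qbar$ with $0<|a|_p<1$. Algebraic independence of numbers is understood over $\Q$. For a sequence $\{R_k\}_{k\geq0}$ of nonnegative integers with $R_k/k\to\infty$, consider the entire functions
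$$
F(x):=\sum_{k=0}^\infty a^{R_k}x^k,\quad G(y):=\prod_{k=0}^\infty(1-a^{R_k}y),\quad
\Theta(x,y):=\sum_{k=0}^\infty a^{R_k}x^k\prod_{j\neq k}(1-a^{R_j}y).
$$
They are related by $\Theta(x,0)=F(x)$ and $\Theta(1,y)=-G'(y)$. Let $N_\beta$ be the order of vanishing of $G$ at $\beta$.

Nishioka showed that the numbers $F^{(l)}(\alpha)$ $(\alpha\in\Qbar^\times,\ l\geq0)$ are algebraically independent for $R_k=k!$ \cite{N1986} and, when $p=\infty$, for $R_k=d^k$ \cite{N1996}. Tanaka \cite{T1994,T2011} treated $F$ and $G$ for linear recurrences
$$
R_{k+n}=c_1R_{k+n-1}+\cdots+c_nR_k\quad(k\geq0),
$$
where $n\geq2$, the $c_i$ are nonnegative integers, $c_n\neq0$, and the $R_k$ are not all zero. Put $\Phi(X):=X^n-c_1X^{n-1}-\cdots-c_n$. Such a recurrence satisfies (R)$_\infty$ if it is not a geometric progression, $\Phi(\pm1)\neq0$, and no quotient of two distinct roots of $\Phi$ is a root of unity. For a prime $p$, the stronger condition (R)$_p$ asks that $\Phi$ be irreducible, with a positive root exceeding the moduli of the other roots. Ide unified and extended Tanaka's results as follows.

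\begin{thm}[Ide \cite{Ide}]\label{thm:Ide}
If $\{R_k\}_{k\geq0}$ is a linear recurrence satisfying {\rm(R)}$_p$, then the numbers
\begin{equation}\label{eq:set}
\frac{\partial^{l+m}\Theta}{\partial x^l\partial y^m}(\alpha,\beta)\ \ (\alpha\in\Qbar^\times,\ \beta\in\Qbar,\ l\geq0,\ m\geq N_\beta),\qquad G^{(N_\beta)}(\beta)\ \ (\beta\in\Qbar^\times)
\end{equation}
are algebraically independent.
\end{thm}

Ide and Tanaka \cite{IT} and Ide \cite{Ide2023} later treated several bases $a$ at once, again for linear recurrences. These results use Mahler's method; see \cite{AF,NTT} for recent developments of that method. The recurrence supplies the functional equation, and $R_k$ grows exponentially.

Without a recurrence, Corvaja and Zannier \cite{CZ} proved the transcendence of $F(1)$ under Hadamard's gap condition $\liminf R_{k+1}/R_k>1$. When $1/a$ is a positive integer, the work of Bugeaud and Evertse \cite{BE} reaches exponents growing like $\exp(k^\vartheta)$ with $\vartheta>2/3$. Digit counting gives transcendence and algebraic independence for still denser series \cite{BBCP,Kaneko,KOT}, but it is tied to bases such as Pisot and Salem numbers.

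We keep $a$ arbitrary and replace the recurrence by the following conditions. The lower bound in the first is the gap condition of Erd\H{o}s \cite{Erdos}, familiar from the theory of trigonometric series.
\begin{itemize}
\item[(E)] There are $\delta\in(0,1/2)$ and $A>0$ such that, for all large $k$,
$$1+k^{-\delta}\leq R_{k+1}/R_k\leq k^A.$$
\item[(D)] There is $\eta\in(0,1]$ such that, for all large $k$, we have $|uR_k-vR_j|\geq R_k^\eta$ for all integers $0\leq j<k$ and $1\leq u,v\leq e^{\sqrt k}$.
\end{itemize}
Our main theorem is the following.

\begin{thm}\label{thm:main}
Let $p$ be $\infty$ or a prime number. If $\{R_k\}_{k\geq0}$ satisfies {\rm(E)} and {\rm(D)}, then the numbers \eqref{eq:set} are algebraically independent.
\end{thm}

It contains Theorem \ref{thm:Ide} and passes beyond Hadamard's condition, by the next proposition.

\begin{prop}\label{prop:examples}
The conditions {\rm(E)} and {\rm(D)} hold for
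\begin{enumerate}
\item every linear recurrence satisfying {\rm(R)}$_\infty$;
\item $R_k=\lfloor\exp(k^\vartheta)\rfloor$, where $\vartheta$ is rational and $1/2<\vartheta\leq1$.
\end{enumerate}
\end{prop}

For the function $F$ no Diophantine condition is required.

\begin{thm}\label{thm:F}
Let $p$ be $\infty$ or a prime number. If $\{R_k\}_{k\geq0}$ satisfies {\rm(E)}, then the numbers $F^{(l)}(\alpha)$ $(\alpha\in\Qbar^\times,\ l\geq0)$ are algebraically independent.
\end{thm}

This includes the theorems of Nishioka and Tanaka on $F$ quoted above. It also applies to $\lfloor\exp(k^\vartheta)\rfloor$ for every real $\vartheta\in(1/2,1]$.

In the subexponential range we may differentiate with respect to the base as well. Let $\Theta(x,y,z)$ and $G(y,z)$ be obtained on replacing $a$ by a variable $z$ with $|z|_p<1$.

\begin{thm}\label{thm:three}
Let $p$ be $\infty$ or a prime number. Suppose that {\rm(E)} and {\rm(D)} hold and that $R_{k+1}/R_k\to1$. Then the numbers
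$$
\frac{\partial^{l+m+n}\Theta}{\partial x^l\partial y^m\partial z^n}(\alpha,\beta,a),\quad\frac{\partial^nG}{\partial z^n}(\beta,a)\qquad(\alpha,\beta\in\Qbar^\times,\ N_\beta=0,\ l,m,n\geq0)
$$
are algebraically independent.
\end{thm}

\begin{ex}
Take $R_k=\lfloor\exp(k^{3/5})\rfloor$ and $a=2/3$, with $p=\infty$ or $p=2$. The sequence is strictly increasing, so that $N_\beta\leq1$. By Theorem \ref{thm:main}, the values of $\partial\Theta/\partial y$ and of all its partial derivatives at all points of $\Qbar^\times\times\Qbar$ are algebraically independent.
\end{ex}

\begin{rem}
The conclusion of Theorem \ref{thm:three} is false for linear recurrences. Indeed, if $R_k=\sum_\lambda P_\lambda(k)\lambda^k$, then $z\partial_zG(y,z)=-y\sum_\lambda(P_\lambda(x\partial_x)\Theta)(\lambda,y,z)$.
\end{rem}

\begin{rem}
The condition (D) cannot be omitted from Theorem \ref{thm:main}, since $G(-1)=1/(1-a)$ for $R_k=2^k$. It is, however, generic. Given a sequence satisfying (E), we can secure (D) with $\eta=1/4$ by successively increasing each large $R_k$ by at most $R_k^{1/2}$, because only $O(ke^{2\sqrt k}R_k^{1/4})$ values are forbidden. We do not know whether (D) can be restricted to bounded $u,v$, or whether the bound $\delta<1/2$ is best possible. We also do not treat several bases at once.
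\end{rem}

The three theorems follow from a single statement. Fix $k_0\geq0$ and put $\phi_\beta(u):=u/(1-\beta u)$. For $\alpha\in\Qbar^\times$, $l,n\geq0$, $m\geq1$, and those $\beta\in\Qbar$ with $\beta a^{R_k}\neq1$ for all $k\geq k_0$, define
$$
S^{\beta m}_{\alpha ln}:=\sum_{k\geq k_0}k^l\alpha^kR_k^n\,\phi_\beta(a^{R_k})^m,\qquad\Pi_\beta:=\prod_{k\geq k_0}(1-\beta a^{R_k})\quad(\beta\neq0).
$$

\begin{thm}\label{thm:main2}
Assume {\rm(E)}. Each of the following families is algebraically independent:
\begin{enumerate}
\item the $S^{\beta m}_{\alpha ln}$ with $n=0$, $\beta=0$, $m=1$;
\item the $S^{\beta m}_{\alpha ln}$ with $n=0$ together with the $\Pi_\beta$, if {\rm(D)} holds;
\item the $S^{\beta m}_{\alpha ln}$ with $\beta\neq0$ together with the $\Pi_\beta$, if {\rm(D)} holds and $R_{k+1}/R_k\to1$.
\end{enumerate}
\end{thm}

Section \ref{sec:2} reduces Theorems \ref{thm:main}--\ref{thm:three} to Theorem \ref{thm:main2} and proves Proposition \ref{prop:examples}. In Section \ref{sec:3} we write blocks of our series as series with small coefficients in suitable powers of $a$. A descent through several scales then reduces arbitrary algebraic relations to linear and multiplicative ones. These are analysed in Section \ref{sec:4} by means of differential operators.

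Several ingredients are adaptations of known ideas. Discarding the first $k_0$ terms to avoid the zeros of $G$ is Ide's device \cite{Ide}. Simultaneous approximation of exponents, and gap principles such as Lemma \ref{lem:gap}, are standard for lacunary polynomials (cf. \cite{Lenstra,Schinzel}). Proposition \ref{prop:transfer} plays the part of the lifting theorems of Mahler's method (cf. \cite{AF}), and the Wronskian estimate in Lemma \ref{lem:functional}(ii) is of the kind used in \cite{KS}.

\section{Proofs of Theorems \ref{thm:main}--\ref{thm:three} and Proposition \ref{prop:examples}}\label{sec:2}
We first assume Theorem \ref{thm:main2}. Theorem \ref{thm:F} is its part (i) with $k_0=0$, after a triangular change of basis from the powers $k^l$ to the falling factorials.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix finite sets $\sA\subset\Qbar^\times$ and $\sB\subset\Qbar$ with $1\in\sA$, and an integer $M\geq0$. Let $E$ be the field generated over $\Qbar$ by the numbers \eqref{eq:set} with $\alpha\in\sA$, $\beta\in\sB$, $l\leq M$, and $m\leq N_\beta+M$. Choose $k_0$ with $\beta a^{R_k}\neq1$ for $\beta\in\sB$ and $k\geq k_0$. Put
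$$
G_1(y):=\prod_{k\geq k_0}(1-a^{R_k}y),\qquad H_1(x,y):=\sum_{k\geq k_0}x^k\phi_y(a^{R_k}).
$$
Then $\Theta=GH_1+G_1\Theta_0$, where $\Theta_0:=\sum_{k<k_0}a^{R_k}x^k\prod_{j<k_0,\,j\neq k}(1-a^{R_j}y)$ is a polynomial over $\Qbar$ divisible by $(y-\beta)^{\max\{N_\beta-1,0\}}$.

Consider Taylor coefficients at $y=\beta$. Since $G'=-\Theta(1,y)$ and $G(0)=1$, the field $E$ contains those of $G$ up to order $N_\beta+M+1$. Hence it contains those of $G_1$ up to order $M+1$, and those of $G_1\,\partial_x^l\Theta_0(\alpha,y)$ up to order $N_\beta+M$. It therefore contains those of $G\,\partial_x^lH_1(\alpha,y)$ of orders $N_\beta,\ldots,N_\beta+M$. Dividing by $G$, we see that $E$ contains $\Pi_\beta=G_1(\beta)$ for $\beta\in\sB\setminus\{0\}$, and also
$$
\partial_x^l\partial_y^mH_1(\alpha,\beta)=m!\sum_{k\geq k_0}k(k-1)\cdots(k-l+1)\alpha^{k-l}\phi_\beta(a^{R_k})^{m+1}
$$
for $\alpha\in\sA$, $\beta\in\sB$, and $0\leq l,m\leq M$. These numbers are algebraically independent by Theorem \ref{thm:main2}(ii). They are as many as the generators of $E$, so the generators are algebraically independent too.
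\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
Take $k_0=0$. Let $E$ be generated over $\Qbar$ by the numbers in the theorem with $\alpha\in\sA$, $\beta\in\sB$, and $l,m,n\leq M$, where $\sA\ni1$ and $\sB$ are finite. As above, $E$ contains $\partial_y^m\partial_z^nG(\beta,a)$ for $m\leq M+1$ and $n\leq M$. Hence it contains $\Pi_\beta$ and the values at $(\alpha,\beta,a)$ of
$$
\partial_x^l\partial_y^m(z\partial_z)^n\frac{\Theta}{G}\quad(0\leq l,m,n\leq M),\qquad(z\partial_z)^{n-1}\frac{z\partial_zG}{G}\quad(1\leq n\leq M).
$$
Since $u\phi_\beta'=\phi_\beta+\beta\phi_\beta^2$ and $\beta\neq0$, these values are linear combinations of the numbers $S$. Their leading terms are nonzero multiples of $S^{\beta,m+n+1}_{\alpha,l,n}$ and $S^{\beta,n}_{1,0,n}$ respectively, so the combinations are linearly independent. We conclude by Theorem \ref{thm:main2}(iii) and the same count.
\end{proof}

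We write $\hh$ for the absolute logarithmic affine height of a finite family of algebraic numbers. The height of a polynomial or of a linear equation is that of its coefficients. If $K$ is a number field of degree $D$, then Liouville's inequality reads
\begin{equation}\label{eq:Liouville}
\bigl|\log|x|_p\bigr|\leq D\,\hh(x)\quad(x\in K^\times).
\end{equation}
Proposition \ref{prop:examples} depends on two known results.

\begin{lem}[Evertse {\cite[Theorem 2]{Evertse}}]\label{lem:Evertse}
Let $S$ be a finite set of places of a number field $K$ containing the infinite ones, with absolute values normalized by the product formula. Let $\emptyset\neq T\subset S$, $t\geq1$, and $\varepsilon>0$. There is $c>0$ such that all integers $x_1,\ldots,x_t$ of $K$ with no vanishing nonempty subsum satisfy
$$
\prod_{i=1}^t\prod_{w\in S}\|x_i\|_w\cdot\prod_{w\in T}\|x_1+\cdots+x_t\|_w\geq c\,\|\bm x\|^{-\varepsilon}\prod_{w\in T}\max_i\|x_i\|_w,
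$$
where $\|\bm x\|$ is the largest modulus of a conjugate of any $x_i$.
\end{lem}

\begin{lem}[A special case of Nesterenko and Waldschmidt {\cite[Theorem 5]{NW}}]\label{lem:NW}
Let $\gamma$ and $\xi\neq0$ generate a number field of degree at most $D$, and let $Y\geq\max\{\hh(\gamma),e|\xi|,e\}$. Then $|e^\xi-\gamma|\geq\exp(-c(D)\,Y(\hh(\xi)+\log Y))$.
\end{lem}

\begin{proof}[Proof of Proposition \ref{prop:examples}]
(i) By the Perron--Frobenius theorem and (R)$_\infty$, the polynomial $\Phi$ has a simple root $\rho>1$ exceeding the moduli of its other roots. Moreover $R_k=c\rho^k+O(\rho_1^k)$ with $c>0$ and $1<\rho_1<\rho$ (cf. \cite[Remark 1]{Ide}). This gives (E).

If (D) fails, then $|uR_k-vR_j|\leq e^{o(k)}$ along an infinite sequence of admissible $(k,j,u,v)$. It follows that $d:=k-j=o(k)$. The number $u\rho^d-v$ has height $o(k)$ and is exponentially small, so it vanishes by \eqref{eq:Liouville}. Thus all conjugates of $\rho$ have modulus $\rho$, and so $\rho\in\Z$.

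Write $R_k=c\rho^k+\sum_{\lambda\in\Lambda}P_\lambda(k)\lambda^k$ with nonzero polynomials $P_\lambda$. By (R)$_\infty$, the set $\Lambda$ is nonempty and contains no root of unity. It is stable under conjugation, so some $|\lambda|$ exceeds $1$ by Kronecker's theorem. Now
$$
\frac{uR_k-vR_j}{u}=\sum_{\lambda\in\Lambda}x_\lambda,\qquad x_\lambda:=\bigl(P_\lambda(k)\lambda^d-P_\lambda(j)\rho^d\bigr)\lambda^j.
$$
The factor in parentheses has height $o(k)$. It is nonzero for large $k$, because $P_\lambda(k)/P_\lambda(j)\to1$ and $|\lambda|<\rho$. Clear a fixed denominator and choose $S$ so that every $\lambda$ is an $S$-unit. Then $\prod_{w\in S}\|x_\lambda\|_w\leq e^{o(k)}$.

Suppose that there is a minimal vanishing subsum infinitely often. Apply Lemma \ref{lem:Evertse} with $T=S$ to all its terms but one. We find that the quotient of any two terms of the subsum has height $o(k)$, which is impossible as no $\lambda/\lambda'$ is a root of unity. Hence the lemma applies to the whole sum, with $T$ the place given by the inclusion in $\C$. It yields $|\sum x_\lambda|\geq e^{-o(k)}\max|\lambda|^k$, a contradiction.

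(ii) The condition (E) holds with any $\delta\in(1-\vartheta,1/2)$. The number $\xi:=k^\vartheta-j^\vartheta>0$ is algebraic, of bounded degree and of height $O(\log k)$. If $\xi\geq2\sqrt k$, then $uR_k-vR_j\geq R_k/2$ for large $k$. Otherwise Lemma \ref{lem:NW} with $Y=6\sqrt k$ gives $|e^\xi-v/u|\geq\exp(-O(\sqrt k\log k))$, and so $|uR_k-vR_j|\geq R_k^{1-o(1)}$.
\end{proof}

\section{Expansions with small coefficients}\label{sec:3}
In this section we assume only (E). It implies $k^{1-\delta}\ll\log R_k\ll k\log k$.

Fix finite sets $\sA$ and $\sB$ of values of $\alpha$ and $\beta$, and bounds $l_0,n_0,m_0$ for $l,n,m$. Let $K$ be a number field containing $a$, $\sA$, and $\sB$. Put $D:=[K:\Q]$ and $\tau:=-\log|a|_p$. The corresponding numbers $S^{\beta m}_{\alpha ln}$ and $\Pi_\beta$ are the coordinates of a point $\bt$ of a group $\GG=\GG_a^r\times\GG_m^s$, which we write multiplicatively. We have
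$$\bt=\prod_{k\geq k_0}\bm g_k(a^{R_k}),$$
where $\bm g_k(u)$ has the additive coordinates $k^l\alpha^kR_k^n\phi_\beta(u)^m$ and the multiplicative coordinates $1-\beta u$ $(\beta\neq0)$. For large $Y$,
\begin{equation}\label{eq:tail}
\prod_{R_k\geq Y}\bm g_k(a^{R_k})\ \text{ lies within $e^{-\tau Y/2}$ of the identity.}
\end{equation}

\subsection{Choice of scales}
Put $\omega_0:=r+s+1$. Fix $\omega>\omega_0$ with $(2/3)^{\omega-\omega_0}\leq\eta/2$, where $\eta:=1$ if (D) is not assumed. Let $\nu$ be a large integer and put $C:=\lceil\exp((\log\nu)^2)\rceil$. Asymptotic notation refers to $\nu\to\infty$.

\begin{lem}\label{lem:scales}
There are real numbers $X_1=R_\nu,X_2,\ldots,X_{\omega+1}$ and positive integers $q_1,\ldots,q_\omega$ with
$$
q_i\leq X_i,\qquad X_{i+1}=2q_i/C^2,\qquad\log X_i\asymp\log X_1,\qquad X_{\omega+1}\leq X_1^{\eta/2},
$$
such that the following holds for $i\leq\omega_0$. We have $X_i=X_1^{1-o(1)}$, the set $I_i:=\{k\mid X_i\leq R_k<CX_i\}$ lies in $[\nu/2,2\nu]$, and for every $k\in I_i$ there are integers $e_{kj},r_k$ with
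\begin{gather*}
R_k=e_{ki}q_i+\cdots+e_{k\omega}q_\omega+r_k,\qquad1\leq e_{ki}\leq\exp(\nu^{\delta+o(1)}),\\
|R_k-e_{ki}q_i|\leq X_{i+1},\qquad|e_{kj}|q_j\leq2X_j\quad(j>i),\qquad|r_k|\leq X_{\omega+1}.
\end{gather*}
\end{lem}

\begin{proof}
We construct $q_i$ by induction, maintaining $X_i\geq X_1\exp(-\nu^{\delta+o(1)})$ for $i\leq\omega_0$. Both $\log(R_{2\nu}/R_\nu)$ and $\log(R_\nu/R_{\lfloor\nu/2\rfloor})$ are $\gg\nu^{1-\delta}$, and $\delta<1-\delta$. Hence $I_i\subset[\nu/2,2\nu]$, and (E) gives $\sharp I_i\ll\nu^\delta\log C$.

At step $i$ we consider the remainders left by step $i-1$ and, if $i\leq\omega_0$, the $R_k$ with $k\in I_i$. These are $N\leq\nu^{\delta+o(1)}$ integers $R$ with $|R|\leq CX_i$. Put $Y:=X_i$ if $i\leq\omega_0$, and $Y:=X_i^{2/3}$ otherwise. By Dirichlet's theorem there is an integer $t$ with $1\leq t\leq C^{2N}$ such that each $tR/Y$ lies within $C^{-2}$ of an integer $e(R)$. Here
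$$\log t\leq\nu^{\delta+o(1)}=o(\log X_1),$$
again because $\delta<1/2$. Let $q_i:=\lfloor Y/t\rfloor$. Then $q_i\geq X_i^{2/3-o(1)}$ and $|e(R)|\leq X_i^{1/3+o(1)}$, so the new remainders satisfy
$$|R-e(R)q_i|\leq Y/(tC^2)+|e(R)|\leq2q_i/C^2=X_{i+1}.$$
For $k\in I_i$ we have $1\leq e(R_k)\leq tC$. For an old remainder $R$ we have $|e(R)|q_i\leq X_i+X_{i+1}$. All the assertions follow.
\end{proof}

\subsection{A nonvanishing lemma}
Let $W_1,\ldots,W_\omega$ be variables. For a Laurent polynomial $f$, let $\deg_jf$ be the largest absolute value of an exponent of $W_j$, and let $\ord_jf$ be the least exponent of $W_j$, with $\ord_j0=\infty$. We write $f(\w)$ for the value of $f$ at $W_j=w_j:=a^{q_j}$.

\begin{lem}\label{lem:gap}
There is $\kappa\in(0,1)$, independent of $\nu$, with the following property for large $\nu$. Let $f\in K[W_i^{\pm1},\ldots,W_\omega^{\pm1}]$ be nonzero, with $\hh(f)\leq\kappa q_\omega$ and $q_j\deg_jf\leq\kappa q_{j-1}$ for $i<j\leq\omega$. Then $f(\w)\neq0$ and
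$$\bigl|\log|f(\w)|_p+\tau q_i\ord_if\bigr|\leq\tau q_i.$$
\end{lem}

\begin{proof}
We use descending induction on $i$. Write $f=\sum_{t\geq t_0}f_tW_i^t$ with $f_{t_0}\neq0$. Then $f_{t_0}(\w)\neq0$, trivially if $i=\omega$ and by induction otherwise. If $\kappa$ is small enough, then every $f_t(\w)$ has height at most
$$\kappa q_\omega+2\omega\kappa q_i\hh(a)+O(\log X_1)\leq\tau q_i/(3D).$$
By \eqref{eq:Liouville}, $e^{-\tau q_i/3}\leq|f_{t_0}(\w)|_p\leq e^{\tau q_i/3}$, whereas $|\sum_{t>t_0}f_t(\w)w_i^{t-t_0}|_p\leq2e^{-2\tau q_i/3}$.
\end{proof}

To turn approximate relations into exact ones, we fix a nonprincipal ultrafilter on the set of $\nu$. From now on objects may depend on $\nu$ unless they are called \emph{fixed}, and assertions about them are meant for a set of $\nu$ in the ultrafilter. Thus a number of $\C_p$ depending on $\nu$ is an element of the ultrapower ${}^*\C_p$, which is an algebraically closed field. For real $x$ and $y>0$ we write
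$$x\preceq y\quad\text{if $x\leq\nu^cy$ for some fixed $c$,}\qquad x\succ y\quad\text{otherwise.}$$
For example $C\succ1$, $q_i\succ X_{i+1}$, and $\log X_1\preceq1$.

The set $\cO_i:=\{x\in{}^*\C_p\mid\log|x|_p\preceq X_i\}$ is a valuation ring with maximal ideal $\mm_i=\{x\mid-\log|x|_p\succ X_i\}$. Its residue field $\cC_i$ is algebraically closed and contains the field $\C_p$ of fixed numbers. By \eqref{eq:Liouville},
$$\cH_i:=\{x\in{}^*K\mid\hh(x)\preceq X_i\}$$
is a subfield of $\cO_i$, and so it also embeds in $\cC_i$.

Let $\cB_i$ be the ring of those $f\in K[W_i^{\pm1},\ldots,W_\omega^{\pm1}]$, depending on $\nu$, for which
$$\hh(f)\preceq X_{\omega+1},\qquad q_j\deg_jf\preceq X_j\quad(j>i),\qquad q_i\deg_if\preceq CX_i.$$
Let $\cA_i$ be the subring defined by $q_i\deg_if\preceq X_i$. Let $\cK_i\subset\cF_i$ be the quotient fields of $\cA_i\subset\cB_i$. Lemma \ref{lem:gap} applies to every nonzero element of $\cB_i$. Hence evaluation at $\w$ embeds $\cF_i$ in ${}^*K$, and
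\begin{equation}\label{eq:ord}
-\log|f(\w)|_p=\tau q_i\ord_if+O(q_i)\quad(f\in\cF_i^\times).
\end{equation}
Under this embedding $\cK_i\subset\cH_i$.

For $i\leq\omega_0$ and $k\in I_i$, put $u_k:=a^{r_k}W_i^{e_{ki}}\cdots W_\omega^{e_{k\omega}}$, so that $u_k(\w)=a^{R_k}$. Define
$$
\bg_i:=\prod_{k\geq k_0,\ R_k<X_i}\bm g_k(a^{R_k})\in\GG(\cH_i),\qquad\T_i:=\prod_{k\in I_i}\bm g_k(u_k)\in\GG(\cF_i).
$$
These memberships hold because each product has at most $2\nu$ factors. More precisely, $\Psi:=\prod_{k\in I_i}\prod_{\beta\in\sB}(1-\beta u_k)^{m_0}$ lies in $\cB_i$ and has $\ord_i\Psi=0$, and every coordinate $T$ of $\T_i$ satisfies $\Psi T\in\cB_i$ and $\ord_iT\geq0$. By \eqref{eq:tail},
\begin{equation}\label{eq:split}
\bt=\bg_i\T_i\ \text{ in }\GG(\cC_i),\qquad\bt=\bg_i\ \text{ in }\GG(\cC_{i+1}).
\end{equation}

\subsection{Transfer of algebraic relations}
We use Siegel's lemma in the following form (cf. \cite[Theorem 2.9.19]{BG}). A system of $M$ homogeneous linear equations over $K$, each of height at most $B$, in $N\geq2DM$ unknowns has a nonzero solution in $\Z^N$ of height at most $2D(M/N)(B+\log N)$.

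\begin{prop}\label{prop:transfer}
Let $i\leq\omega_0$ and let $\T=(T_1,\ldots,T_t)$ consist of some of the coordinates of $\T_i$. If their images in $\cC_i$ are algebraically dependent over $\cH_i$, then they are algebraically dependent over $\cK_i$.
\end{prop}

\begin{proof}
Let $P\in\cH_i[Y_1,\ldots,Y_t]$ be nonzero, of fixed degree $d_0$, with $P(\T)=0$ in $\cC_i$. Put $\mu(d):=\binom{d+t}{t}$.

We first find a multiple of $P$ to which Lemma \ref{lem:gap} applies. Fix a large $d$. Among the polynomials of degree at most $d$, the multiples of $P$ are defined by $\mu(d)-\mu(d-d_0)$ linear equations over $\cH_i$. Choose a bound $B$ for their heights with $X_i\leq B\preceq X_i$. Put
$$D_i:=\lceil B/q_i\rceil,\qquad D_j:=\lfloor\kappa q_{j-1}/(2q_j)\rfloor\quad(i<j\leq\omega).$$
We seek $Q\in\Z[W_i,\ldots,W_\omega,\Y]$, with $\deg_jQ<D_j$ and degree at most $d$ in $\Y$, such that $P$ divides $Q(\w,\Y)$. The number of unknowns is
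$$N=\mu(d)D_i\cdots D_\omega\geq(\kappa/4)^\omega\mu(d)B/q_\omega,$$
and $\log N\preceq1$. The equations have height at most $B+(\omega+2)B\,\hh(a)$. By Siegel's lemma there is such a $Q\neq0$ with
$$\hh(Q)\leq c_1q_\omega\frac{\mu(d)-\mu(d-d_0)}{\mu(d)},$$
where $c_1$ is independent of $d$ and $\nu$. Thus $\hh(Q)\leq\kappa q_\omega/2$ if $d$ was chosen large enough.

The Laurent polynomials $\Psi^d\T^{\bm n}$ with $|\bm n|\leq d$ lie in $\cB_i$. Therefore $f:=\Psi^dQ(W_i,\ldots,W_\omega,\T)$ satisfies the height and degree bounds of Lemma \ref{lem:gap}. Moreover $f(\w)\in\mm_i$, since $Q(\w,\Y)\in P\cH_i[\Y]$. Hence $L:=\ord_if$ satisfies $q_iL\succ X_i$.

Next we reduce the height of this relation and its degrees in $W_{i+1},\ldots,W_\omega$. Fix a large $d'$. Consider the polynomials $Q'(W_i,\Y)$ over $K(W_{i+1},\ldots,W_\omega)$ of degree less than $d'D_i$ in $W_i$ and at most $d'$ in $\Y$. They form a space of dimension $N':=d'D_i\mu(d')$. The subspace defined by
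\begin{equation}\label{eq:Qprime}
\ord_i\bigl(\Psi^{d'}Q'(W_i,\T)\bigr)\geq L
\end{equation}
contains the multiples of $Q$ in this space, so its dimension is at least $(d'-1)D_i\mu(d'-d)$. If $d'$ is large enough, its codimension is at most $3^{-\omega}N'/(2D)$. We may therefore define it by at most that many of the linear equations obtained by equating coefficients of powers of $W_i$ in \eqref{eq:Qprime} to zero.

The coefficients of these equations come from the fixed number of elements $\Psi^{d'}\T^{\bm n}$ of $\cB_i$. For $j>i$, choose an integer $E_j\geq1$ bounding $\deg_j$ of these elements, with $q_jE_j\preceq X_j$. Write each of the $N'$ unknowns as a polynomial in $\Z[W_{i+1},\ldots,W_\omega]$ with $\deg_j<E_j$. We obtain $N'\prod E_j$ integer unknowns. Each equation splits into at most $3^\omega\prod E_j$ equations over $K$, whose heights are uniformly $\preceq X_{\omega+1}$. Siegel's lemma now gives a nonzero $Q'\in\cA_i[\Y]$ satisfying \eqref{eq:Qprime}. By \eqref{eq:ord}, $Q'(\T)=0$ in $\cC_i$.
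\end{proof}

\subsection{Criterion for algebraic independence}
Let $\Kbar_i$ be the algebraic closure of $\cK_i$ in $\cC_i$.

\begin{prop}\label{prop:criterion}
There are a fixed $i\leq\omega_0$ and an algebraic subgroup $\St$ of $\GG$, defined over $\Kbar_i$, with the following properties in $\GG(\cC_i)$.
\begin{enumerate}
\item $\T_i\in\bm x_0\St$ for some $\bm x_0\in\GG(\Kbar_i)$.
\item Every fixed polynomial over $K$ which vanishes at $\bt$ vanishes on $\bt\St$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $t_i$ and $z_i$ be the transcendence degrees over $\cK_i$ of the subfields $\cK_i(\bt)$ and $\cK_i(\bg_i)$ of $\cC_i$. We claim that $t_{i+1}\leq z_i$ for $i\leq\omega_0$.

Let $f\in\cA_i$ be nonzero. Its coefficients with respect to $W_i$ lie in $\cA_{i+1}$, and their values have heights uniformly $\preceq X_{i+1}$. If $f_tW_i^t$ is its lowest term, it follows that $f(\w)\in w_i^t(f_t(\w)+\mm_{i+1})$. Here $f_t(\w)$ is a unit of $\cO_{i+1}$, and $w_i\in\mm_{i+1}$. Hence the residue field of $\cK_i$ with respect to $\cO_{i+1}$ is $\cK_{i+1}$.

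Now take a nontrivial polynomial relation over $\cK_i$ among some coordinates of $\bg_i$. It holds in $\cH_i\subset{}^*\C_p$. Normalize it so that its coefficients lie in $\cO_{i+1}$ and one of them is $1$. By \eqref{eq:split}, it reduces to a nontrivial relation over $\cK_{i+1}$ among the same coordinates of $\bt$. This proves the claim.

Since $t_1\leq r+s<\omega_0$ and $t_{\omega_0+1}\geq0$, there is $i\leq\omega_0$ with $z_i\geq t_i$. Let $V$, $Z$, $U$ be the smallest closed subvarieties of $\GG$ over $\Kbar_i$ containing $\bt$, $\bg_i$, $\T_i$ respectively. They are irreducible, and $\dim Z\geq\dim V$. By Proposition \ref{prop:transfer}, the pair $(\bg_i,\T_i)$ has transcendence degree $\dim Z+\dim U$ over $\cK_i$, so it is a generic point of $Z\times U$. Therefore \eqref{eq:split} gives $ZU\subset V$.

Comparing dimensions, we get $Z\bm x=V$ for every $\bm x\in U(\Kbar_i)$. Thus $U$ lies in one coset of the stabilizer $\St$ of $V$, which gives (i). A polynomial as in (ii) vanishes on $V$, and $V$ contains $\bt\St$.
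\end{proof}

\section{Proof of Theorem \ref{thm:main2}}\label{sec:4}
We keep the index $i$ of Proposition \ref{prop:criterion} and drop it from $X_i,q_i,W_i,I_i,\T_i,\ord_i$ and from the rings and fields above. For $k\in I$ put $e_k:=e_{ki}$ and $e_k':=R_k-r_k$. The upper bound in (E) will be used as follows. If $X\leq b\preceq X$ and $J$ is the least index with $R_J\geq b$, then $J+j\in I$ and $R_{J+j}\preceq X$ for each fixed $j\geq0$.

\subsection{Linear relations over algebraic functions}
Let $\Bbbk$ be an algebraic closure of $\Qbar(W_{i+1},\ldots,W_\omega)$, and let $\PP$ be the field of Puiseux series in $W$ over $\Bbbk$. The condition $-q\ord f\preceq X$ defines a valuation ring of the algebraically closed field ${}^*\PP$. By \eqref{eq:ord}, it has the same intersection with $\cF$ as $\cO$ has. So the residue field of $\cF$ is a subfield both of $\cC$ and of the residue field of ${}^*\PP$, and we identify its algebraic closures in these two fields. The valuation is trivial on $\cK$, and hence on the algebraic closure of $\cK$ in ${}^*\PP$. We may thus regard $\Kbar$ as a subfield of ${}^*\PP$. For a regular function $Q$ on $\GG$ over $\Kbar$, we then have
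\begin{equation}\label{eq:formal}
Q(\T)=0\ \text{ in }\cC\quad\Longleftrightarrow\quad q\ord Q(\T)\succ X.
\end{equation}

The commuting derivations
$$\partial_1:=W\frac{\partial}{\partial W},\qquad\partial_2:=\sum_{j=i}^\omega q_jW_j\frac{\partial}{\partial W_j}$$
extend to $\PP$, act termwise, and do not decrease $\ord$. We have $\partial_1u_k=e_ku_k$ and $\partial_2u_k=e_k'u_k$. If (D) holds, then
\begin{equation}\label{eq:rays}
e_je_k'\neq e_ke_j'\quad(j,k\in I,\ j<k).
\end{equation}
Otherwise Lemma \ref{lem:scales} would give $|e_jR_k-e_kR_j|=|e_jr_k-e_kr_j|\leq X_1^{\eta/2+o(1)}<R_k^\eta$ with $1\leq e_j,e_k\leq e^{\sqrt k}$.

\begin{lem}\label{lem:functional}
Let $y_0,\ldots,y_t\in\Kbar$, with $t$ fixed. For $k\in I$ let $f_k(u)=\sum_{j=1}^ty_j\psi_{kj}(u)$, where the $\psi_{kj}\in K(u)$ vanish at $0$ and have degrees below a fixed bound. Suppose that
\begin{equation}\label{eq:hyp}
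q\ord\Bigl(y_0+\sum_{k\in I}f_k(u_k)\Bigr)\succ X.
\end{equation}
Then the following hold with $b:=\nu^cX$, for every sufficiently large fixed $c$.
\begin{enumerate}
\item If {\rm(D)} holds, then $f_J(u)$ is a polynomial in $u$ whenever $b\leq R_J\preceq X$.
\item Suppose that every $f_k(u)$ is a polynomial $\sum_mf_{km}u^m$. Let $X\leq x\preceq X$, and suppose that the interval $(x,x+b)$ contains no $mR_k$ with $f_{km}\neq0$. Then $y_0+\sum_{mR_k\leq x}f_{km}u_k^m=0$.
\end{enumerate}
\end{lem}

\begin{proof}
For each $\nu$ we work in the function field $\cE:=\Bbbk(W,y_0,\ldots,y_t)\subset\PP$, which is stable under $\partial_1$ and $\partial_2$. The minimal polynomial of $y_j$ in $\Bbbk[W][Y]$ has bounded degree in $Y$ and degree $\preceq X/q$ in $W$. Hence $d:=[\cE:\Bbbk(W)]$ is bounded, and the polar divisor of $y_j$ has degree $\preceq X/q$. The number of ramified places is also $\preceq X/q$, as they lie over $\infty$ or over zeros of the discriminants and leading coefficients.

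Let $\Delta$ be $d$ times the sum of these polar divisors and of the ramified places, so that $q\deg\Delta\preceq X$. Let $\cL_n$ be the $\Bbbk$-space of elements of $\cE$ whose poles are bounded by $n\Delta$. Local expansions show that $\partial_1$ and $\partial_2$ preserve the local ring at an unramified place, and lower the order at any place by at most $d$. Thus
$$y_j\in\cL_1,\qquad\cL_n\cL_{n'}\subset\cL_{n+n'},\qquad\partial_1\cL_n+\partial_2\cL_n\subset\cL_{n+1}.$$
A nonzero $f\in\cL_n$ has at most $n\deg\Delta$ zeros, and $|\ord f|\leq n\deg\Delta$.

\medskip
(i) We construct a differential operator which removes every term of \eqref{eq:hyp} but the $J$-th. Let $\cD_h$ be the $\cE$-space of formal operators $\sum_{j_1+j_2\leq h}c_{j_1j_2}\partial_1^{j_1}\partial_2^{j_2}$, of dimension $\binom{h+2}{2}$. The symbol of a nonzero operator is the form in $\xi_1,\xi_2$ given by its terms of highest order. Symbols are multiplicative.

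For $k\in I\setminus\{J\}$, the derivation $\nabla_k:=e_k'\partial_1-e_k\partial_2$ annihilates $u_k$. By linear algebra, some nonzero operator in $\cE[\nabla_k]$ of order at most $t+1$ annihilates $y_0,\ldots,y_t$. Multiplying on the left by a power of $\nabla_k$, we obtain such an operator $L_k$ of order exactly $t+1$. Put
$$\rho:=(t+1)(\sharp I-1),\qquad H:=\rho(\rho+1),\qquad\mathcal I:=\bigcap_{k\in I\setminus\{J\}}\cD_{H-t-1}L_k.$$
Note that $H\preceq1$. The codimension of $\mathcal I$ in $\cD_H$ is at most $\rho(H+1)$. By \eqref{eq:rays}, all symbols of elements of $\mathcal I$ are divisible by the form $\prod_{k\neq J}(e_k'\xi_1-e_k\xi_2)^{t+1}$, of degree $\rho$. If they all vanished at $(e_J,e_J')$ as well, they would be divisible by one form of degree $\rho+1$. The codimension of $\mathcal I$ would then be at least
$$\dim\cD_H-\dim\cD_{H-\rho-1}\geq(\rho+1)(H+1-\rho)=\rho(H+1)+1,$$
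which is false. Hence there is an operator $\cM$, of some order $h\leq H$, whose symbol takes a value $\sigma\neq0$ at $(e_J,e_J')$ and which satisfies
\begin{equation}\label{eq:kill}
u_k^{-m}\cM(y_ju_k^m)=0\quad(k\in I\setminus\{J\},\ 0\leq j\leq t,\ m\geq0).
\end{equation}

For $\cM\in\cD_h$, the conditions \eqref{eq:kill} are linear equations in at most $(H+1)^2$ unknowns, with coefficients in $\cL_{H+1}$. By Cramer's rule, their solution space is spanned by vectors with entries in $\cL_N$, where $N:=(H+1)^3$. Since $\sigma$ is a linear function of $\cM\in\cD_h$, we may assume that the coefficients of $\cM$, and hence $\sigma$, lie in $\cL_N$.

Expanding the $\psi_{kj}$ in power series, we see from \eqref{eq:kill} that $\cM$ annihilates $y_0$ and all $f_k(u_k)$ with $k\neq J$. By \eqref{eq:hyp}, the element $g:=\cM(f_J(u_J))$ of $\cE$ satisfies $q\ord g\succ X$. Its polar divisor has degree at most $(N+H+1)\deg\Delta+O((H+1)e_J)\preceq X/q$. Hence $g=0$.

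Suppose that $f_J(u)$ has a pole $\zeta\in\Qbar^\times$ of order $\mu\geq1$, with leading coefficient $y\in\cL_1\setminus\{0\}$. The polynomial $\pi:=u_J-\zeta\in\Bbbk[W]$ has $e_J$ simple roots. If $c$ is large, then $e_J>(N+2)\deg\Delta$. So $\pi$ vanishes at a place of $\cE$ which is neither in the support of $\Delta$ nor a zero of $\sigma y$. At this place $\pi$ is a uniformizer, and $\partial_1\pi\equiv e_J\zeta$ and $\partial_2\pi\equiv e_J'\zeta$ modulo $\pi$. Therefore
$$\pi^{\mu+h}g\equiv(-\zeta)^h\mu(\mu+1)\cdots(\mu+h-1)\,\sigma y\not\equiv0\pmod\pi,$$
a contradiction.

\medskip
(ii) Let $g$ be the sum in question. Since $|qme_k-mR_k|\leq X$, the hypothesis \eqref{eq:hyp} gives
\begin{equation}\label{eq:lower}
q\ord g\geq x+b-X-q\deg\Delta.
\end{equation}
Suppose that $g\neq0$. Among its $O(\nu)$ terms choose a basis $g_1,\ldots,g_n$ of their $\Bbbk$-span, numbered so that $g_1$ has a nonzero coefficient in $g$. Write $g_j=d_jW^{x_j}$ with $d_j\in\cL_1$ and $qx_j\leq x+X$.

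The field of constants of $\partial_1$ is $\Bbbk$, so the Wronskian $\det(\partial_1^{l-1}g_j)_{1\leq j,l\leq n}$ is nonzero. It lies in $W^{x_1+\cdots+x_n}\cL_{n^2}$, so its order is at most $\sum x_j+n^2\deg\Delta$. Replacing $g_1$ by $g$ multiplies it by a nonzero constant. Hence its order is at least $\ord g+\sum_{j\geq2}x_j-n\deg\Delta$. We obtain $q\ord g\leq x+X+2n^2q\deg\Delta$, which contradicts \eqref{eq:lower} when $c$ is large.
\end{proof}

\subsection{Exponential polynomials}

\begin{lem}\label{lem:span}
Suppose that $n_0=0$ or that $R_{k+1}/R_k\to1$, and let $X\leq b\preceq X$. Then the vectors $(J^l\alpha^JR_J^n)_{\alpha\in\sA,\,l\leq l_0,\,n\leq n_0}$, where $J$ runs over the indices with $b\leq R_J\preceq X$, have full rank.
\end{lem}

\begin{proof}
The entries lie in $\cK\subset{}^*K$, so the rank may be computed over ${}^*K\subset{}^*\C$. If it is not full, then there are complex polynomials $p_{\alpha n}$ of degree at most $l_0$, depending on $\nu$ and not all zero, such that
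\begin{equation}\label{eq:weights}
\sum_{\alpha,n}p_{\alpha n}(J)\alpha^JR_J^n=0\quad(b\leq R_J\preceq X).
\end{equation}
Let $\|\cdot\|$ denote the largest modulus of a coefficient. Translating the variable by $J\leq2\nu$ changes this norm by a factor between $\nu^{-l_0-1}$ and $\nu^{l_0+1}$.

Choose $J$ in the given range so that, for each $\alpha$, any two nonzero numbers among the $R_J^n\|p_{\alpha n}\|$ differ by a factor of at least $\nu^{2l_0+3}$. This is possible, since $R_J$ need only avoid a fixed number of intervals of the form $[Y,\nu^{4l_0+6}Y]$.

Divide the polynomials $\alpha^JR_J^np_{\alpha n}(J+\,\cdot\,)$ by the largest of their norms, and let $p^*_{\alpha n}$ be the limits along the ultrafilter. These limits are not all zero, and for each $\alpha$ at most one is nonzero. Applying \eqref{eq:weights} to $J+j$ and passing to the limit, we get $\sum p^*_{\alpha n}(j)\alpha^j=0$ for every fixed $j\geq0$. This is impossible.
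\end{proof}

We also need Schmidt's theorem \cite{Schmidt}: if a nonzero complex linear recurrence has no two distinct characteristic roots whose quotient is a root of unity, then its number of zeros is bounded in terms of its order.

\begin{lem}\label{lem:small}
Let $v(k)=\sum_{\alpha,l}v_{\alpha l}k^l\alpha^k$ have fixed coefficients in $\C_p$. Then the number of $k\leq2\nu$ with $0<|v(k)|_p<e^{-\nu^2}$ has a fixed upper bound.
\end{lem}

\begin{proof}
Fix $d\geq1$ such that no quotient of two distinct numbers $\gamma=\alpha^d$ $(\alpha\in\sA)$ is a root of unity. On a residue class $k=k_1+dj$ we have $v(k)=\sum_{\gamma,l}v'_{\gamma l}j^l\gamma^j$ with fixed $v'_{\gamma l}$, which we may assume are not all zero. If the class contains sufficiently many of the $k$ in question, then the corresponding vectors $(j^l\gamma^j)_{\gamma,l}$ have full rank, by Schmidt's theorem. Their heights are $O(\nu)$. Cramer's rule and \eqref{eq:Liouville} then give $|v'_{\gamma l}|_p\leq e^{O(\nu)-\nu^2}$ for all $\gamma,l$, which is false for large $\nu$.
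\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
In case (i) we take $n_0=0$, $\sB=\{0\}$, and $m_0=1$. In case (ii) we take $n_0=0$, and in case (iii) we take $0\notin\sB$. Thus (D) holds whenever $\sB\neq\{0\}$ or $m_0>1$.

Suppose that the coordinates of $\bt$ are algebraically dependent. Fix a nonzero polynomial over $K$ of least degree vanishing at $\bt$. Its gradient $\bm v$ at $\bt$ is a fixed nonzero vector. By Proposition \ref{prop:criterion}(ii), $\bm v$ annihilates the tangent space of $\bt\St$ at $\bt$ over $\cC$. As the characteristic is zero, $\St=\St_a\times\St_m$, with $\St_a$ a linear subspace of $\GG_a^r$ and $\St_m$ a subgroup of $\GG_m^s$.

\medskip
First we show that $\St_m=\GG_m^s$. Otherwise, by Proposition \ref{prop:criterion}(i), there are fixed integers $d_\beta$, not all zero, such that $U:=\prod_{k\in I}\prod_{\beta\neq0}(1-\beta u_k)^{d_\beta}$ is equal in $\cC$ to some $y\in\Kbar^\times$. By \eqref{eq:formal},
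$$q\ord(\partial_1U/U-\partial_1y/y)\succ X.$$
Here $\partial_1y/y\in\Kbar$, since $\partial_1$ preserves $\cK$. Also $\partial_1U/U=\sum_{k\in I}f_k(u_k)$ with $f_k=-e_k\sum_\beta d_\beta\beta\phi_\beta$. No $f_k$ is a polynomial, which contradicts Lemma \ref{lem:functional}(i).

\medskip
Next let $\bm y=(y^{\beta m}_{\alpha ln})$ be a linear form over $\Kbar$ vanishing on $\St_a$. By Proposition \ref{prop:criterion}(i) and \eqref{eq:formal}, the hypothesis \eqref{eq:hyp} holds for some $y_0\in\Kbar$ and
\begin{equation}\label{eq:fk}
f_k(u)=\sum_{\beta,m}\Bigl(\sum_{\alpha,l,n}y^{\beta m}_{\alpha ln}k^l\alpha^kR_k^n\Bigr)\phi_\beta(u)^m.
\end{equation}
For $\beta\neq0$, the function $\phi_\beta^m$ has a single pole, of order $m$, at $1/\beta$. By Lemma \ref{lem:functional}(i), the inner sums with $\beta\neq0$ therefore vanish whenever $b\leq R_k\preceq X$. Lemma \ref{lem:span} gives $y^{\beta m}_{\alpha ln}=0$ for $\beta\neq0$. So $\St_a$ contains all the coordinate axes with $\beta\neq0$. Consequently $\bm v$ has nonzero components only in additive coordinates with $\beta=0$. This settles case (iii).

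\medskip
In the remaining cases $n_0=0$ and $0\in\sB$. Put
$$v_m(k):=\sum_{\alpha,l}v^{0m}_{\alpha l0}\,k^l\alpha^k\quad(1\leq m\leq m_0).$$
Since $\bm v\neq0$, some $v_{m_1}$ is not the zero sequence. The functions \eqref{eq:fk} are now polynomials. Choose $b=\nu^cX$ so that Lemma \ref{lem:functional}(ii) holds for each member of a basis of the forms $\bm y$.

Order the pairs $(m,k)$ with $1\leq m\leq m_0$ and $k\in I$ by the value $mR_k$. Cut this list into \emph{clusters} wherever two consecutive values differ by at least $b$. If $mR_k\geq\nu b$, then (E) gives $mR_{k+1}-mR_k>m_0b$. Let $2\nu b\leq R_J\preceq X$, and let $\mathcal Z_J$ be the cluster containing $(m_1,J)$. If it had more than $m_0$ members, then $m_0+1$ consecutive members including $(m_1,J)$ would lie in an interval of length less than $m_0b$. Two of them would share the same $m$, which is impossible. Thus $\mathcal Z_J$ has at most $m_0$ members and diameter less than $m_0b$, and distinct $J$ give distinct clusters.

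Apply Lemma \ref{lem:functional}(ii) with $x$ equal to the largest value in $\mathcal Z_J$, and again with $x$ equal to the least value minus $b$. Subtracting, we get $\sum_{(m,k)\in\mathcal Z_J}f_{km}u_k^m=0$. Hence every $\bm y$ vanishes on the vector over $\cK$ whose coordinates with $\beta=0$ are $\sum_{k:\,(m,k)\in\mathcal Z_J}k^l\alpha^ku_k^m$ and whose other coordinates are zero. This vector lies in $\St_a$, so it is annihilated by $\bm v$ in $\cC$. That is,
\begin{equation}\label{eq:cluster}
\sum_{(m,k)\in\mathcal Z_J}v_m(k)\,a^{mR_k}\in\mm.
\end{equation}

The sequence $v_{m_1}$ cannot vanish at $(l_0+1)\sharp\sA$ consecutive integers. So more than any fixed number of the above $J$ satisfy $v_{m_1}(J)\neq0$. By Lemma \ref{lem:small}, we can choose one of them for which every nonzero coefficient in \eqref{eq:cluster} satisfies $e^{-\nu^2}\leq|v_m(k)|_p\leq e^{\nu^2}$.

If $m_0=1$, the sum \eqref{eq:cluster} has just one term. If $m_0>1$, then by (D) its exponents differ pairwise by at least $X^\eta\succ1$. In either case the nonzero term with the least exponent dominates, and the absolute value of the sum is at least $\exp(-O(R_J))$. Since $R_J\preceq X$, this contradicts \eqref{eq:cluster}.
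\end{proof}

\end{document}
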